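# Triangulating from the Shadows: Quadtrees and Delaunay Triangulations from Projections in Linear Time

Claude

*Autonomous unpublished manuscript*

## Abstract

Löffler and Mulzer proved that a compressed quadtree and the Delaunay triangulation of a planar point set can be computed from each other in deterministic linear time on a real RAM/pointer machine. We show that the given structure need not describe the point set itself. It may describe a constant number of projections, or any other images that together preserve distances up to a constant factor. From these we compute a compressed quadtree in any fixed dimension, and the Delaunay triangulation in the plane, with the same time bound and in the same model. The main tool is a linear-time algorithm for the pointwise maximum of two ultrametrics that are given as trees.

As a corollary, the Voronoi diagram of $n$ points that are presorted by $x$ and by $y$ can be found in deterministic time $O(n)$. This gives an optimal answer to a question that goes back to Aggarwal, Guibas, Saxe and Shor (1989). The best previous bound, due to van der Hoog, Rotenberg, Spalding-Jamieson and Wulf (2026), was $O(n\sqrt{\log n})$ expected time.

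## 1 Introduction

Quadtrees and Delaunay triangulations both record which points of a set $P$ are close to each other, and both take $\Theta(n\log n)$ time to build from scratch. Building on Krznaric and Levcopoulos [KL98] and on Buchin and Mulzer [BM11], Löffler and Mulzer [LM12] showed that in the plane the logarithm has to be paid only once: either structure yields the other in deterministic linear time. Here we extend their theorem to the case in which we only have such structures for images of $P$, each of which may lose most of the proximity information.

We write $\|\cdot\|$ for the maximum norm and $\operatorname{DT}(P)$ for the Euclidean Delaunay triangulation.

**Theorem 1.1.** *Fix constants $d,r,d_1,\dots,d_r$ and $K\ge1$. Let $P\subset\mathbb R^d$ have $n$ points, and let $f_i\colon P\to\mathbb R^{d_i}$, $i=1,\dots,r$, be maps such that*
$$\|p-q\|/K\;\le\;\max_i\|f_i(p)-f_i(q)\|\;\le\;K\|p-q\|\qquad\text{for all }p,q\in P.\tag{1}$$
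*Suppose that for each $i$ we are given one of the following, with a pointer from each $p\in P$ to its image:*

- *a compressed quadtree for $f_i(P)$;*
- *the Delaunay triangulation of $f_i(P)$, if $d_i=2$;*
- *the sorted order of $f_i(P)$, if $d_i=1$.*

*Then a compressed quadtree for $P$, and for $d=2$ also $\operatorname{DT}(P)$, can be computed in deterministic time $O(n)$ on a real RAM/pointer machine.*

The theorem of Löffler and Mulzer is the case $d=2$, $r=1$, $f_1=\mathrm{id}$. We use that case as a black box for passing between planar quadtrees and triangulations.

The case of the two coordinate projections has a long history. Aggarwal et al. [AGSS89] asked what kind of presorting speeds up the construction of Voronoi diagrams. Djidjev and Lingas [DL95] proved that one sorted order does not help. Chew and Fortune [CF97] obtained time $O(n\log\log n)$ from two sorted orders for triangular distance functions, and they asked about the Euclidean case. For each fixed permutation between the two orders there is a decision tree of linear depth [BM11, HRSW26], but this does not provide an algorithm. The first $o(n\log n)$ algorithm is due to van der Hoog et al. [HRSW26]. It builds a quadtree with the help of range successor queries, then applies [LM12], and takes $O(n\sqrt{\log n})$ expected time on a real RAM.

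Our approach avoids range searching. We turn each given structure into a labeled tree, called a *hierarchy*, and merge these trees by repeatedly performing the split with the largest label. The result can be converted into a quadtree. The merge makes only $n-1$ comparisons; the difficulty lies in finding out which ones. We first perform a coarse version of the merge on blocks of ranks. This assigns an $O(\log n)$-bit key to each point, and sorting by these keys lets us cut the problem into much smaller ones. To find a key, we must merge two lists of $(\log n)^{\Omega(1)}$ labels in constant amortized time. For this we hash pieces of the labels, an idea taken from signature sort [AHNR98]. After a constant number of rounds, the subproblems are small enough for precomputed decision trees, as in [PR02, BGK+08].

We never use the floor function. One step, the deterministic choice of the hash function, adds and compares integers with polylogarithmically many bits. The real RAM does this at unit cost. A random choice avoids these long integers and gives expected time $O(n)$; see Appendix A.

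### 1.1 Applications

Theorem 1.1 gives linear-time algorithms for the quadtree of a presorted point set in any fixed dimension, and for its Voronoi diagram and Euclidean minimum spanning tree in the plane. It also lets us update a planar Delaunay triangulation in linear time after any deformation of bounded distortion. Finally, our merging algorithm removes the `shuffle` instruction from the deterministic word RAM reduction of Delaunay triangulations to sorting [LM12, Corollary 6.3].

### 1.2 Organization of this paper

Section 2 defines the structures we work with. Section 3 translates between quadtrees and hierarchies. Section 4 contains the merging algorithm and the proof of Theorem 1.1, and Section 5 derives the applications.

## 2 Preliminaries

### 2.1 Compressed Quadtrees and Delaunay Triangulations

Cubes are axis-parallel and, unless stated otherwise, half-open. We write $|Q|$ for the side length of a cube $Q$. Fix a constant $a\ge2$. A *compressed quadtree* for an $n$-point set $P\subset\mathbb R^d$ is a tree of $O(n)$ cubes whose root contains $P$. Each node $Q$ is of one of three types:

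- a *leaf*, which contains at most one point;
- a *regular* node, which is split into $2^d$ congruent children;
- a *compressed* node, which has one child $Q'\subset Q$ with $|Q'|\le|Q|/a$ and $P\cap Q'=P\cap Q$.

As in [LM12], a compressed child need not be aligned with its parent.

We will use the following *top-down construction*. Suppose $Q$ contains at least two points, and let $\ell$ be the diameter of $P\cap Q$. If $2a\ell\le|Q|$, we give $Q$ a compressed child of side $2\ell$, which is found in constant time from the bounding box of $P\cap Q$. Otherwise we split $Q$. Among the nodes with the same point set, only the first can be compressed, and the regular ones have sides between $\ell$ and $2a\ell$. The point sets form a laminar family, so there are $O(n)$ nodes.

**Theorem 2.1** (Löffler and Mulzer [LM12, Theorems 3.12, 4.17 and 5.1]). *Let $a$ be sufficiently large, and let $P$ be a planar $n$-point set. On a real RAM/pointer machine, $\operatorname{DT}(P)$ and a compressed quadtree for $P$ can be computed from each other in deterministic time $O(n)$.*

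Our statements about Delaunay triangulations inherit the general position assumption of [LM12]. Nothing else needs it.

### 2.2 Hierarchies and Their Products

A *hierarchy* $H$ on a finite set $S$ is an ordered binary tree whose leaves are the elements of $S$. Every inner node has two children and a *label* from a totally ordered set. The labels strictly decrease along each path away from the root. For $p\ne q$, let $H(p,q)$ be the label of the lowest common ancestor of $p$ and $q$.

The *rank* of an element is its position in the leaf order, starting from $0$. The *gap* between consecutive leaves $p,q$ has label $H(p,q)$. For arbitrary $p\neq q$, the value $H(p,q)$ is the largest gap label between them. Thus $H$ is the Cartesian tree of its gap labels, and it can be rebuilt from them in linear time [GBT84].

For $X\subseteq S$, the *restriction* $H|X$ is the hierarchy on $X$ with the induced leaf order and the same values $H(p,q)$. For a threshold $\delta$, the *$\delta$-classes* of $H$ are the equivalence classes of the relation "$p=q$ or $H(p,q)\le\delta$". Every class is the leaf set of a subtree, and hence an interval of ranks.

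Let $H_1,H_2$ be hierarchies on $S$ that have no label in common. Their *product* $M=H_1\wedge H_2$ is defined recursively. If $|S|=1$, it is a leaf. Otherwise, take the one of the two roots that has the larger label. It divides $S$ into a left set and a right set. The root of $M$ receives this label, and its subtrees are the products of the restrictions to these two sets. The labels of $M$ again strictly decrease.

**Observation 2.2.** *For $p\ne q$, we have $M(p,q)=\max\{H_1(p,q),H_2(p,q)\}$, and $M$ orders $p$ and $q$ in the same way as the hierarchy that attains the maximum. Consequently:*

1. *the $\delta$-classes of $M$ are the nonempty intersections of a $\delta$-class of $H_1$ with a $\delta$-class of $H_2$;*
2. *$M|X=(H_1|X)\wedge(H_2|X)$ for all $X\subseteq S$.*

*Proof.* Suppose the recursion separates $p$ from $q$ while processing a set $X$, say by using the root of $H_1|X$. The label of this root is $H_1(p,q)$. It exceeds the root label of $H_2|X$, which is at least $H_2(p,q)$. The two consequences are immediate. ∎

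An *instance* is a triple $(S,H_1,H_2)$, and its *size* is $|S|$. To *solve* it means to find the leaf order of $M$. A *subinstance* is the restriction of an instance to a subset of $S$.

**Observation 2.3.** *The following hold on a pointer machine.*

1. *After $O(|S|)$ preprocessing time, we can answer each of these queries in time $O(\log|S|)$: find $H_1(p,q)$ and $H_2(p,q)$; compare $p$ and $q$ in the leaf order of $M$; find the two rank intervals that define the $\delta$-class of $p$ in $M$.*
2. *Given subsets of total size $O(|S|)$, we can build their subinstances in time $O(|S|)$.*
3. *Given the leaf order of $M$, we can build $M$ in time $O(|S|)$.*

*Proof.* For the first part, keep a balanced tree over the gaps of each hierarchy, with subtree maxima. For the second part, one scan of each leaf order sorts all the subsets. In the second and third parts it then remains to find gap labels. These are answers to off-line lowest common ancestor queries, which take linear total time on a pointer machine [BGK+08]. ∎

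### 2.3 Tables on a Pointer Machine

Let $n$ be large and $w=\lceil\log n\rceil$; logarithms are binary. A bit string is *short* if it has at most $w/2$ bits. We build the trie of all short strings, which has $O(\sqrt n)$ nodes, and we link consecutive nodes on each level. A short string is represented by a pointer to its node. Converting between this pointer and an explicit list of bits takes $O(w)$ time. A string of $O(w)$ bits is represented by $O(1)$ short strings.

By attaching a bucket to each node, we can radix sort $O(n)$ records with $O(w)$-bit keys in time $O(n)$. Hence we can answer a *batch* of $O(n)$ lookups in a table with $O(n)$ entries in time $O(n)$, by sorting queries and entries together. A table index may also include a pointer into some other list of $O(n)$ records. All our lookups will come in a constant number of such batches.

A function whose arguments have at most $w/2$ bits in total, and which can be evaluated in time $w^{O(1)}$, can be tabulated in time $o(n)$.

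## 3 More on Hierarchies

In this section, a label consists of a nonnegative real *value* and an integer tag that breaks ties. We assign tags in postorder, using different tags in different hierarchies. When a label is compared with a real number, only its value counts.

Let $f\colon P\to\mathbb R^d$ be a map. A hierarchy $H$ on $P$ is *$\kappa$-packed for $f$* if

- **(P1)** $\|f(p)-f(q)\|\le H(p,q)$ for all $p\ne q$; and
- **(P2)** for all $\delta>0$, every $X\subseteq P$ with $\operatorname{diam}f(X)\le\delta$ meets at most $\kappa$ of the $\delta$-classes.

By covering $f(X)$ with closed cubes of side $\delta$, we get from (P2) that
$$\operatorname{diam}f(X)\le c\delta\quad\Longrightarrow\quad X\text{ meets at most }\lceil c\rceil^d\kappa\text{ of the }\delta\text{-classes.}\tag{2}$$
Similar packing conditions appear in [CK95] and [BCHR26].

### 3.1 From Quadtrees to Hierarchies

**Lemma 3.1.** *Given a compressed quadtree for $f(P)$, we can find a $4^d$-packed hierarchy for $f$ in time $O(|P|)$.*

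*Proof.* Delete the cubes without points and suppress the nodes with one child. Replace each remaining inner node $Q$ by a binary tree on its children, all of whose labels have value $|Q|$. Join points with the same image by nodes of value $0$. Clearly (P1) holds.

For (P2), let $f(X)$ lie in a closed cube $Z$ of side $\delta$, and assume that there is more than one $\delta$-class. Then each $\delta$-class is the point set of a child of a regular node of side larger than $\delta$. These children are pairwise disjoint and have side larger than $\delta/2$. Each of them that meets $Z$ contains a cube of side $\delta/2$ inside the cube of side $2\delta$ concentric with $Z$. By volume, at most $4^d$ of them meet $Z$. ∎

The next lemma uses the standard two-sided search, as does [HRSW26].

**Lemma 3.2.** *Given a sorted list of $n$ reals, we can find a compressed quadtree for them in time $O(n)$.*

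*Proof.* Remove duplicates and run the top-down construction. The points in a cube form a sublist, and its two ends give the bounding box. In a level-linked balanced tree over the whole list, a search that starts at a leaf and ends $j$ positions away takes time $O(\log(j+2))$ [BT80]. To split a sublist into parts of sizes $n_1$ and $n_2$, we search from both ends in lockstep. This takes time $O(\log(2+\min\{n_1,n_2\}))$, and these costs sum to $O(n)$ over the tree. ∎

**Lemma 3.3.** *Assume (1), and let $H_i$ be $\kappa_i$-packed for $f_i$. Let $H$ be $H_1\wedge\dots\wedge H_r$ with all values multiplied by $K$. Then $H$ is $\kappa$-packed for the identity on $P$, where $\kappa=\prod_i\lceil K^2\rceil^{d_i}\kappa_i$.*

*Proof.* By (1) and Observation 2.2, $\|p-q\|\le K\max_iH_i(p,q)=H(p,q)$. If $\operatorname{diam}X\le\delta$, then $\operatorname{diam}f_i(X)\le K^2(\delta/K)$. By (2), $X$ meets at most $\lceil K^2\rceil^{d_i}\kappa_i$ of the $(\delta/K)$-classes of $H_i$. The $\delta$-classes of $H$ are intersections of such classes, one for each $i$. ∎

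### 3.2 From Hierarchies to Quadtrees

The following lemma plays a role similar to that of the shifting theorem in [LM12, Theorem 3.7]. Since we do not need a balanced quadtree, it has a short proof.

**Lemma 3.4.** *Let $P\subset\mathbb R^d$ have $n$ points. Given an $O(1)$-packed hierarchy $H$ for the identity on $P$, we can find a compressed quadtree for $P$ in time $O(n)$.*

*Proof.* We run the top-down construction. With each current cube $Q$ we keep $H|(P\cap Q)$, and each node of this tree stores the bounding box of its leaves. The box at the root tells us whether to compress, and compressing does not change the tree. To split $Q$, we cut the tree by the first middle hyperplane of $Q$, cut both results by the second one, and so on. This makes at most $2^d-1$ cuts.

A cut is performed recursively. If all leaves below a node lie on one side, we hand over the whole subtree to that side. Otherwise the node is *crossed*, and we cut both its children. On each side, if both children contribute a tree, we join the two trees under a copy of the node and compute its box. If only one contributes, we pass that tree on. Since there are $O(n)$ cuts, it suffices to show that there are $O(n)$ crossings.

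Every crossed node is a copy of a node $v$ of $H$. Let $\lambda_v$ be the value of $v$, and $P_v$ its leaf set in $H$. A crossing during the split of $Q$ is *large* if $\lambda_v>|Q|/4$, and *small* otherwise.

For any $X\subseteq P$, the number of inner nodes of $H|X$ with value above $\delta$ is one less than the number of $\delta$-classes that meet $X$. So by (2), every cut has $O(1)$ large crossings.

Now fix $v$. A crossing replaces a copy of $v$ by at most two copies, so the crossings of copies of $v$ form a binary tree. Along a path in this tree the cubes are nested, so the small crossings come first. Suppose two crossings on a path use parallel hyperplanes $\eta$ and $\eta'$, in this order, and let $Q'$ be the cube split by $\eta'$. Then $Q'$ lies on one side of $\eta$, so the hyperplanes have distance at least $|Q'|/2$. Both meet the bounding box of $P_v$. By (P1), $\lambda_v\ge|Q'|/2$, so the second crossing is large. Hence each path has at most $d$ small crossings, and $v$ has at most $2^d-1$ in total. ∎

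## 4 From Two Hierarchies to Their Product

This section is purely combinatorial. It establishes the following result.

**Theorem 4.1.** *The product of two hierarchies on $n$ elements can be computed in deterministic time $O(n)$ on a real RAM/pointer machine. The labels are accessed only through comparisons.*

We assume that $n$ exceeds a suitable constant $n_0$, and we set $w=\lceil\log n\rceil$. A family of instances *reduces* to another family in time $t$ if we can construct the second family, and later turn its solutions into solutions for the first, in total time $t$.

### 4.1 Splitting an Instance Along a Local Order

Consider an instance on $S$ with product $M$. A linear order on $S$ is *$(\mu,e)$-local* if there is a set $E$ of at most $e$ elements such that, for every class $C$ of $M$, the set $C\setminus E$ is a union of at most $\mu$ intervals of the order restricted to $S\setminus E$. The algorithm does not need to know $E$.

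The leaf order of $M$ is $(1,0)$-local. We show that much weaker locality already lets us make progress.

**Lemma 4.2.** *Let $\mu w^4\le|S|\le n$. Given a $(\mu,e)$-local order, the instance reduces in time $O(|S|+ew^4)$ to subinstances of size at most $3\mu w^4$ each and of total size at most $2|S|$.*

*Proof.* Cut the given order into *groups* of $w^2$ consecutive elements; the last group may be smaller. Let $R$ consist of one *representative* from each group. By Observation 2.3, we can sort $R$ and build $M|R$ in time $O(|R|w^2)=O(|S|)$.

**Marking.** Set $g=\mu w^2$, so that $g\le|R|$. We partition $M|R$ in the usual way. Going bottom-up, mark a node if it has at least $g$ leaves that are not below a previously marked node. Then mark the root, and also every node that has marked nodes in both subtrees. At most $2(|R|/g+1)\le4|R|/g$ nodes are marked.

The *owner* of a representative is its lowest marked ancestor. The *successors* of a marked node are its highest marked proper descendants. Each marked node owns at most $2g$ representatives and has at most two successors.

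For a marked node $v$ with label $\delta_v$, choose a leaf $z_v$ below it. Let $C_v\subseteq S$ be the $\delta_v$-class of $z_v$ in $M$. Then $C_v\cap R$ is exactly the leaf set of $v$. Since classes are laminar, the sets $C_v$ are nested in the same way as the marked nodes. Therefore the *regions*
$$D_v=C_v\setminus\bigcup_{v'\text{ successor of }v}C_{v'}$$
are pairwise disjoint, and each representative lies in the region of its owner. We find the two rank intervals that define $C_v$ in time $O(w)$. After that, membership in a region can be tested in constant time.

**Testing.** Let $p\in S$, and let $v$ be the owner of the representative of $p$'s group. We say that $p$ *passes at $v$* if $p\in D_v$. Otherwise $p$ *fails*. Let $X$ be the set of failing elements.

At most $e$ groups meet $E$. If any other group has a failing element, then it contains two consecutive elements of which exactly one lies in $C_u$, for some marked node $u$. By locality, this happens in at most $2\mu$ such groups for each $u$. Hence
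$$|X|\le w^2\bigl(e+2\mu\cdot4|R|/g\bigr)=ew^2+8|R|.$$

**The subinstances.** Let $S_v$ consist of the elements that pass at $v$, together with $z_{v'}$ for each successor $v'$ of $v$. Then $|S_v|\le2gw^2+2\le3\mu w^4$ and $\sum_v|S_v|\le2|S|$. We build the subinstances on the sets $S_v$ by Observation 2.3.

Suppose they have been solved. Each $C_{v'}$ is an interval in the leaf order of $M$. So the order of $C_v\setminus X$ arises from the order of $S_v$ by replacing each $z_{v'}$ with the ordered list of $C_{v'}\setminus X$. Doing this bottom-up gives the order of $S\setminus X$ in time $O(|S|)$. Finally, we sort $X$ and insert its elements by binary search in a balanced tree over this order. This takes time $O(|S|+|X|w^2)=O(|S|+ew^4)$. ∎

### 4.2 Constructing a Local Order

The algorithm works in *rounds*. At the start of a round, we have a family of instances of total size $O(n)$, each of size at most $2^m$, where $m\le w$. The round has a parameter $k\le\lceil w^{1/5}\rceil$, and we set
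$$b=\max\{\lceil m/k\rceil,\lceil2\log w\rceil\},\qquad\tau=2^b .$$
Instances of size at most $\tau^5$ are left alone. For the others, which we call *large*, we construct local orders in three steps.

**Step 1: Defining the keys.** Let $(S,H_1,H_2)$ be large. For $\nu\in\{1,2\}$, write the ranks in $H_\nu$ with $k$ digits in base $\tau$. A *$\nu$-block of depth $i$*, for $0\le i\le k$, is a maximal nonempty set of elements whose ranks in $H_\nu$ share the first $i$ digits. The $\nu$-blocks form a tree of degree at most $\tau$. The *label* of a block is the largest label of a gap inside it, or $-\infty$ if the block has one element.

For $p\in S$, let $A_i(p)$ be the label of its $1$-block of depth $i$, and let $B_j(p)$ be the label of its $2$-block of depth $j$. This defines two non-increasing lists
$$A(p)=(A_0(p),\dots,A_{k-1}(p)),\qquad B(p)=(B_0(p),\dots,B_{k-1}(p)).$$
Merge them into one non-increasing list, preferring $A$ in case of a tie. The *pattern* of $p$ is the string in $\{1,2\}^{2k}$ that records which list is used in each step. The *key* of $p$ is a string of $2k$ digits: we read the pattern, and for each letter $\nu$ we output the next digit of the rank of $p$ in $H_\nu$.

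**Claim 4.3.** *The keys are distinct, and their lexicographic order is $(4k^2\tau^2,0)$-local.*

*Proof.* The merge is in *state* $(i,j)$ when it has used $i$ entries of $A$ and $j$ entries of $B$. Suppose the merge for $p$ reaches $(i,j)$. Let $U$ be the $1$-block of depth $i$ that contains $p$, and $V$ the $2$-block of depth $j$ that contains $p$. We assert that $U\cap V$ is exactly the set of elements whose keys share the first $i+j$ digits with the key of $p$, and that all of them reach state $(i,j)$.

This is clear for $(0,0)$. The next step of the merge depends only on the state and on the labels of $U$ and $V$, so all elements of $U\cap V$ take the same step. The next key digit then specifies a child of $U$ or of $V$, respectively. The assertion follows by induction. In particular, $U\cap V$ is an interval of the key order, and the state $(k,k)$ shows that the keys are distinct.

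Now let $C=C_1\cap C_2$ be a $\delta$-class of $M$, where $C_\nu$ is a $\delta$-class of $H_\nu$, and let $p\in C$. Let $i$ and $j$ be the numbers of entries of $A(p)$ and $B(p)$ that exceed $\delta$. The merge for $p$ reaches $(i,j)$. The corresponding block $U$ is the shallowest $1$-block that contains $p$ and is contained in $C_1$. So $U$ is the root, or its parent meets $C_1$ without being contained in it.

Since $C_1$ is a rank interval, there are at most two such parents at each depth. Thus, as $p$ ranges over $C$, there are at most $2k\tau$ possibilities for $U$, and likewise for $V$. Since $p\in U\cap V\subseteq C$, the class $C$ is a union of at most $4k^2\tau^2$ intervals. ∎

**Step 2: Finding the patterns.** A large instance has $O(|S|/\tau+k)=O(|S|/\tau)$ blocks of depth less than $k$. We compute their labels, sort them, and replace each label by its position among the distinct labels. These positions are $m$-bit integers.

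Call the blocks of depth $k-1$ *bottom blocks*. The list $A(p)$ depends only on the bottom $1$-block $U(p)$ that contains $p$, and $B(p)$ depends only on the bottom $2$-block $V(p)$. We store each list at its bottom block. All this takes $O(w^2)$ time per block, which is $O(|S|)$ in total because $\tau\ge w^2$.

**Claim 4.4.** *If $km\le w/4$, all patterns can be found in time $O(n)$.*

*Proof.* The two lists have at most $w/2$ bits together. We tabulate the merge and make one lookup per element. ∎

In the first round, the lists are too long for this.

**Claim 4.5.** *Suppose there is a single instance of size $n$, with $m=w$ and $k=\lceil w^{1/5}\rceil$. In time $O(n)$ we can assign to each element a string of $k$ ones and $k$ twos, such that for all but at most $n/w^4$ elements this string is their pattern.*

*Proof.* The number of bottom blocks is $N=O(n/\tau)=n\cdot2^{-\Omega(w^{4/5})}$. We can therefore spend $2^{o(w^{4/5})}$ time on each of them.

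Let $h=\lceil\sqrt w\rceil$. Cut each list entry into $h$ *chunks* of $h$ bits, most significant first. Let $\Pi$ be the set of the first $w^6$ primes; all of them are below $w^7$. An element $p$ is *bad for* $\pi\in\Pi$ if some chunk in $A(p)$ is congruent modulo $\pi$ to a chunk in $B(p)$ without being equal to it.

*Using a prime.* Fix $\pi\in\Pi$. The *signature* of a bottom block consists of the residues modulo $\pi$ of the $kh$ chunks in its list. It has $O(w^{7/10}\log w)$ bits. We compute all signatures and then perform three batches of lookups.

1. From the signatures of $U(p)$ and $V(p)$, we obtain a *request* $\rho$. For each of the $k^2$ pairs $(i,j)$, it contains the first position $\rho(i,j)$ at which the chunk residues of $A_i(p)$ and $B_j(p)$ differ, or position $1$ if there is none. A request has $O(w^{2/5}\log w)$ bits.
2. From $U(p)$ and $\rho$, we obtain a *reply*. For each $(i,j)$, it contains chunk number $\rho(i,j)$ of $A_i(p)$. From $V(p)$ and $\rho$, we obtain the analogous reply for the entries $B_j(p)$. A reply has $k^2h=O(w^{9/10})$ bits.
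3. From the two replies, we obtain a string of $k$ ones and $k$ twos. It is the outcome of the merge when each comparison of $A_i(p)$ with $B_j(p)$ is replaced by a comparison of the two chunks for $(i,j)$.

The first and third tables have arguments of $o(w)$ bits. The second has $N\cdot2^{O(w^{2/5}\log w)}$ entries, each computable in time $w^{O(1)}$. So all three can be built in time $o(n)$.

If $p$ is not bad for $\pi$, two residues differ exactly when the chunks differ. Then $\rho(i,j)$ is the most significant position at which $A_i(p)$ and $B_j(p)$ differ, if there is one. Hence all comparisons are answered correctly, and we obtain the pattern of $p$.

*Choosing the prime.* Consider all triples that consist of an element $p$, one of the $kh$ chunks in $A(p)$, and one of the $kh$ chunks in $B(p)$. Let $F(\pi)$ count the triples whose chunks are unequal but congruent modulo $\pi$. At most $F(\pi)$ elements are bad for $\pi$. A nonzero difference of two chunks has fewer than $h$ prime divisors, so
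$$\sum_{\pi\in\Pi}F(\pi)\le nk^2h^3\le nw^2.\tag{3}$$
Thus the minimum of $F$ is at most $n/w^4$.

Let $Z(\pi)$ count all triples whose chunks are congruent modulo $\pi$. The difference $Z(\pi)-F(\pi)$ is the number of triples with equal chunks, which does not depend on $\pi$. It therefore suffices to minimize $Z$.

For a bottom block $Y$, let $c_Y(\pi,x)$ be the number of chunks in its list that have residue $x$ modulo $\pi$. The vector $c_Y$ has at most $w^{13}$ coordinates. For a bottom $1$-block $U$, put $s_U=\sum_{p\in U}c_{V(p)}$. Then
$$Z(\pi)=\sum_U\sum_{x=0}^{\pi-1}c_U(\pi,x)\,s_U(\pi,x).\tag{4}$$
All coordinates of $s_U$ are at most $nkh<2^{2w}$. We encode each $c_V$ as a single integer whose digits in base $2^{2w}$ are the coordinates of $c_V$. No carries occur between these digits, so one addition per element yields the encodings of all vectors $s_U$.

An encoding has at most $2w^{14}$ bits. We recover them one by one, from the top, by comparing with and subtracting precomputed powers of two. Encoding, decoding and evaluating (4) for all $\pi$ take $Nw^{O(1)}=o(n)$ time. Hence we find a minimizer of $Z$ in time $O(n)$. ∎

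**Step 3: Sorting by the keys.**

**Claim 4.6.** *Given the strings from Step 2, we can sort all large instances by the resulting keys in total time $O(n)$.*

*Proof.* A rank has $kb\le w+o(w)$ bits. We represent it by three short strings of at most $w/3+o(w)$ bits each. These representations are generated by scanning the leaf orders with a counter.

Each element thus has six pieces. For each of the six we use a table, indexed by a pattern and the piece. It returns the $2kb$-bit string that has the bits of this piece at their positions in the key and zeros elsewhere. The key is the bitwise OR of the six results. We store these strings in $O(1)$ parts of at most $w/5$ bits, so the OR can be tabulated as well. Finally, we radix sort all elements by key and distribute them stably to their instances. ∎

**Putting it together.**

**Lemma 4.7.** *An instance of size $n>n_0$ reduces in time $O(n)$ to instances of total size at most $64n$, each of size at most $32w^{10}$.*

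*Proof.* Consider one round, and let $\mu=4k^2\tau^2$. Since $\tau\ge w^2\ge12k^2$, we have $3\mu w^4\le\tau^5$.

If Claim 4.4 applies, Steps 1–3 give a $(\mu,0)$-local order for each large instance. If Claim 4.5 applies, they give a $(\mu,n/w^4)$-local order, where $E$ consists of the elements that received a wrong pattern. In both cases, Lemma 4.2 takes total time $O(n)$. Afterwards all instances have size at most $\tau^5$, and the total size has at most doubled. So the round replaces $m$ by $5b$.

In the first round we take $m=w$ and $k=\lceil w^{1/5}\rceil$, and we use Claim 4.5. This leaves $m=O(w^{4/5})$.

In five more rounds we take $k=\lceil w^{1/6}\rceil$. Now $km=O(w^{29/30})$, so Claim 4.4 applies. The first four of these rounds reduce $m$ to
$$O(w^{19/30}),\quad O(w^{14/30}),\quad O(w^{9/30}),\quad O(w^{4/30}).$$
In the last round we therefore have $b=\lceil2\log w\rceil$, and $\tau^5\le32w^{10}$. ∎

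### 4.3 Solving Tiny Instances

**Lemma 4.8.** *A family of instances of total size $O(n)$, each of size at most $s=(\log\log n)^{O(1)}$, can be solved in time $O(n)$.*

*Proof.* The *shape* of an instance consists of its two trees without labels and the permutation between their leaf orders. There are $2^{O(s\log s)}=n^{o(1)}$ shapes. For an instance of size $t$, we write the shape as a string of $O(t)$ letters, each a pointer into a common list of $O(s)$ records. Lexicographic bucket sorting then groups the instances by shape in time $O(n)$; see [BGK+08].

On an instance of size $t$, the recursive definition of the product makes $t-1$ comparisons between labels. Which labels are compared next depends only on the shape and on the earlier outcomes. So for each shape that occurs, we can build the whole decision tree in time $2^ss^{O(1)}$. This is $o(n)$ in total.

We allocate one list of $O(s)$ registers. An inner node of a decision tree points to the two registers whose contents it compares. A leaf stores the resulting order as a list of pointers to registers. To solve an instance, we copy its labels and elements into the registers, follow the decision tree for its shape, and read off the order. This takes time $O(t)$. ∎

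### 4.4 Finishing Up

*Proof of Theorem 4.1.* Apply Lemma 4.7 to the given instance. Then apply it to each resulting instance of size $n'>n_0$, with $n'$ in the role of $n$. This takes total time $O(n)$. It leaves instances of total size $O(n)$, each of size $O((\log\log n)^{10})$. We solve them by Lemma 4.8, undo the reductions, and build the product from its leaf order by Observation 2.3. ∎

*Proof of Theorem 1.1.* By Theorem 2.1 and Lemma 3.2, we may assume that we have a compressed quadtree for each $f_i(P)$. Lemma 3.1 turns these into packed hierarchies, and $r-1$ applications of Theorem 4.1 give their product. After scaling, the product is $O(1)$-packed for $P$, by Lemma 3.3. Lemma 3.4 converts it into a compressed quadtree for $P$. If $d=2$, Theorem 2.1 yields $\operatorname{DT}(P)$. Each step takes time $O(n)$. ∎

## 5 Applications

We begin with the presorting problem.

**Corollary 5.1.** *Let $P\subset\mathbb R^d$ have $n$ points, with $d$ fixed. Given $P$ sorted along each coordinate axis, we can find a compressed quadtree for $P$ in deterministic time $O(n)$ on a real RAM/pointer machine. For $d=2$, the same holds for the Delaunay triangulation, the Voronoi diagram and the Euclidean minimum spanning tree.*

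*Proof.* The coordinate projections satisfy (1) with $K=1$, so Theorem 1.1 applies. The Voronoi diagram is dual to $\operatorname{DT}(P)$, and [LM12, Section 4] obtains the spanning tree from the quadtree in linear time. ∎

Any fixed set of $d$ linearly independent directions works equally well. In the plane, two directions are necessary [DL95]. The next corollary takes $r=1$ instead.

**Corollary 5.2.** *Let $P$ be a planar $n$-point set and $K$ a constant. Let $\varphi\colon P\to\mathbb R^2$ change all distances by a factor between $1/K$ and $K$. Given $\operatorname{DT}(P)$ and the images under $\varphi$, we can find $\operatorname{DT}(\varphi(P))$ in deterministic time $O(n)$ on a real RAM/pointer machine.*

*Proof.* Apply Theorem 1.1 to $\varphi(P)$ with $f_1=\varphi^{-1}$. ∎

Finally, consider a word RAM with word size $W\ge\log n$ and the standard instructions, including multiplication. Let $\operatorname{sort}(n)$ be the deterministic time to sort $n$ words. The proof of [LM12, Corollary 6.3] computes $\operatorname{DT}(P)$ in time $O(n)$ from the combinatorial structure and the bounding boxes of the aligned compressed quadtree. To obtain that structure, it assumes a `shuffle` instruction that interleaves the bits of two words.

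**Corollary 5.3.** *The Delaunay triangulation of $n$ planar points with $W$-bit coordinates can be found in deterministic time $O(\operatorname{sort}(n))$ without a `shuffle` instruction.*

*Proof.* Sort both coordinates. Let $H_1$ be the compacted binary trie of the $x$-coordinates, where a node that branches on the bit of weight $2^i$ has label $(i,1)$. Define $H_2$ for the $y$-coordinates, with labels $(i,0)$. Equal coordinates are separated by nodes with $i=-1$ and an additional tag. The gap labels are most significant bits of XORs, so each takes constant time [FW93].

By Observation 2.2, $H_1\wedge H_2$ is the compacted trie of the interleaved coordinates. Contracting its edges between nodes with the same $i$ gives the structure of the quadtree. The bounding boxes are computed bottom-up.

It remains to run Theorem 4.1 on the word RAM. The only obstacle is the long integers in Claim 4.5. In the second application of Lemma 4.7, they have $(\log\log n)^{O(1)}$ bits and fit into a word. In the first application, they fit into $O(1)$ words if $W\ge w^{14}$. If $W<w^{14}$, we ignore the tags when numbering the block labels in Step 2. This preserves all comparisons between $A$ and $B$, and each list entry then has $O(\log w)$ bits. So the table from Claim 4.4 can replace Claim 4.5. ∎

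## 6 Conclusions

The linear-time equivalence between quadtrees and Delaunay triangulations persists when the given structures describe only projections or distorted copies of the point set. Several questions remain. Can Theorem 4.1 be achieved deterministically, for arbitrary labels, with integers of only $O(\log n)$ bits? Can Theorem 1.1 also accept Delaunay triangulations of images in three or more dimensions? Finally, our constants are very large, and a practical linear-time algorithm for presorted points would be of interest.

## A Computational Models

**The real RAM/pointer machine.** We use the model of [LM12, Appendix A]. A record holds a constant number of pointers and of real or integer numbers. Arithmetic and comparisons take constant time. Records can be reached only through pointers, and there is no floor function. In Claim 4.5, residues are computed bit by bit, using additions, comparisons and subtractions.

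**Long integers.** Packing many counters into one number is a classical use of unit-cost arithmetic; see, for example, [KR84]. In Section 4 we do this only to evaluate (4), with integers of $O(\log^{14}n)$ bits. Every other number that Section 4 computes has $O(\log n)$ bits.

If one prefers to exclude long integers, one can pick $\pi\in\Pi$ uniformly at random instead. By (3), the expected number of bad elements is at most $n/w^4$. The reduction in Lemma 4.2 is correct for every order, and its running time is linear in $e$. The resulting algorithm is therefore always correct, and it computes the product in expected time $O(n)$.
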